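\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[A short proof for the volume constrained flat flow]{A short proof of existence and consistency for the flat flow with volume constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

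\begin{abstract}
We give a short proof of Julin's theorem that the minimizing movements scheme with volume constraint converges to a $\frac12$-H\"older continuous flat flow, which for $C^{1,1}$ initial sets is the classical volume preserving mean curvature flow. Existence follows from a tube estimate on one side of the boundary, the side being chosen by the sign of the Lagrange multiplier. Consistency follows from a single volume preserving competitor. The proof needs no density estimates, no second variation and no regularity of the discrete sets that is uniform in the time step.
\end{abstract}

\maketitle

\section{Introduction}

The volume preserving mean curvature flow moves the boundaries of sets $\Omega_t\subset\R^{n+1}$ with outer normal velocity
\begin{equation}\label{flow}
V_t=-(H_{\Omega_t}-\bar H_{\Omega_t})\qquad\text{on }\pa\Omega_t,
\end{equation}
where $H_{\Omega_t}$ is the mean curvature and $\bar H_{\Omega_t}$ is its average over $\pa\Omega_t$. Classical solutions exist for a short time \cite{ES,Hu}, but they may become singular and they obey no comparison principle. Mugnai, Seis and Spadaro \cite{MSS} constructed global weak solutions by adding a volume penalization to the minimizing movements scheme of Almgren--Taylor--Wang \cite{ATW} and Luckhaus--Sturzenhecker \cite{LS}. The scheme with an exact constraint was studied for a fixed time step in \cite{MPS}, and Julin \cite{Ju} proved that it converges as the time step tends to zero.

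In this scheme one fixes $h>0$, starts from $E_0^h=E_0$ and takes for $E^h_{k+1}$ any minimizer of
\[
P(E)+\frac1h\int_E\bar d_{E_k^h}\,dx\qquad\text{among sets with }|E|=|E_0|,
\]
where $\bar d$ is the signed distance. The approximative flat flow is $E^h(t)=E_k^h$ for $kh\le t<(k+1)h$, and its limits as $h\to0$ are called flat flows. Our purpose is to give a simpler proof of the main result of \cite{Ju}, which we state in a slightly stronger form.

\begin{theorem}\label{thm}
Let $E_0\subset\R^{n+1}$ be a nonempty, open and bounded set of finite perimeter, and let $E^h(t)$ be approximative flat flows starting from $E_0$ (Definition~\ref{def:flat}). Every sequence of time steps tending to zero has a subsequence $h_j$ such that
\[
\lim_{j\to\infty}|E^{h_j}(t)\Delta E(t)|=0\qquad\text{for every }t\ge0,
\]
where the $E(t)$ are bounded sets of finite perimeter. For all $0\le t<s$ they satisfy $|E(t)|=|E_0|$, $P(E(t))\le P(E_0)$ and
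\[
|E(t)\Delta E(s)|\le10\,P(E_0)\sqrt{s-t}.
\]
If $E_0$ is $C^{1,1}$-regular and $(\Omega_t)_{0\le t<T^*}$ is the classical solution of \eqref{flow} starting from $E_0$, then $\bar d_{E^h(t)}\to\bar d_{\Omega_t}$ uniformly on $\R^{n+1}\times[0,T]$ as $h\to0$, for every $T<T^*$. In particular, every flat flow agrees with the classical solution on $[0,T^*)$.
\end{theorem}

The known proof has two demanding parts. Existence rests on density estimates at the scale $\sqrt h$, which \cite{Ju} obtains from the second variation, covering arguments and a bound on the Lagrange multiplier. Consistency is taken over from Julin and Niinikoski \cite{JN}, who propagate a ball condition along the discrete flow by a two-point maximum principle and then estimate derivatives of all orders. Recent work on this flow, such as \cite{AJJ}, relies on these two papers. We replace each part by one observation.

The first observation is that two sets of equal volume satisfy $|E\setminus F|=|F\setminus E|$. To estimate $|E\Delta F|$ it is therefore enough to control a tubular neighborhood of $\pa F$ on \emph{one} side. Whatever the size of the Lagrange multiplier, it has the favorable sign on one of the two sides, and there the area formula gives the estimate (Proposition~\ref{prop:tube}).

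The second observation is that the right distance between a discrete set $E$ and a smooth set $\Omega$ is the \emph{oscillation} of $\bar d_E-\bar d_\Omega$. Nonlocal terms act as additive constants, which the oscillation does not see, and for sets of equal volume the oscillation still bounds the supremum norm. We control it by cutting the minimizer with one parallel set of $\Omega$ and filling it with another, so that the volume is unchanged (Proposition~\ref{prop:barrier}). For solutions that are smooth up to time zero this also gives an error of order $h$ (Lemma~\ref{lem:error}).

We know of no earlier use of these two observations for this scheme, but the tools are borrowed. The tube computation is that of Heintze and Karcher \cite{HK}, applied to the regular part of a minimizer as in Gromov's proof of the L\'evy--Gromov inequality \cite{Gr}. The passage to H\"older continuity follows \cite{LS}, and bounding the growth of the diameter by the multiplier follows \cite{MSS}. Without the constraint, consistency by barriers goes back to \cite{ATW}, calibrations of the discrete problem appear in \cite{Ch}, and normal coordinates at the scale $\sqrt h$ are used in \cite{DS}. The field $\xi$ and the functional $Q$ in Section~\ref{sec:core} are the calibration and the relative entropy from the weak-strong uniqueness proofs \cite{FHLS,La}. Comparison with a frozen multiplier is used in \cite{KK}, and in \cite{AJJ} the multiplier is cancelled by a vertical shift.

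About the minimizers we use only the qualitative regularity theory in \cite{Ma}, and no result of \cite{Ju,JN,MSS}. Those papers also prove things that Theorem~\ref{thm} does not assert, such as the density estimates themselves, conditional convergence to a distributional solution and uniform smoothness of the discrete flow. We do not reprove these.

\section{Preliminaries}

For an open set $F\subset\R^{n+1}$ the signed distance $\bar d_F(x)=\dist(x,F)-\dist(x,\R^{n+1}\setminus F)$ is $1$-Lipschitz, negative exactly in $F$, and decreasing with respect to inclusion. We write $R_F=\sup_{x\in F}|x|$, so that $|x|-R_F\le\bar d_F(x)\le|x|+R_F$, and $\osc f=\sup f-\inf f$ for $f:\R^{n+1}\to\R$. As in \cite{Ma}, $P(E)$ is the perimeter, $\pa^*E$ the reduced boundary and $\nu_E$ the outer normal. The principal curvatures $\kappa_i$ are positive for balls, and $H_E=\sum_i\kappa_i$.

Given $h>0$ and a nonempty, open and bounded set $F$ of finite perimeter, consider
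\begin{equation}\label{min}
\min\{\F_h(E,F):|E|=|F|\},\qquad\F_h(E,F)=P(E)+\frac1h\int_E\bar d_F\,dx.
\end{equation}
Comparing a minimizer $E$ with $F$ gives
\begin{equation}\label{diss}
P(E)+\frac1hD(E,F)\le P(F),\qquad D(E,F):=\int_{E\Delta F}|\bar d_F|\,dx=\int(\chi_E-\chi_F)\bar d_F\,dx.
\end{equation}
We always represent a minimizer by the union of the open balls that it contains up to a null set. The following qualitative facts are standard (compare \cite{MPS,Ju}), and we include a proof for completeness.

\begin{proposition}\label{prop:reg}
Problem \eqref{min} has a minimizer. Every minimizer $E$ is open and bounded, $|\pa E|=0$, and the following hold.
\begin{enumerate}
\item[(i)] $\pa^*E$ is a $C^2$ hypersurface, relatively open in $\pa E$, on which
\begin{equation}\label{EL}
H_E=\lambda-\frac{\bar d_F}h,\qquad\text{where}\quad(n+1)|E|\lambda=nP(E)+\frac1h\int_{\pa^*E}\bar d_F\la x,\nu_E\ra\,d\Ha^n.
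\end{equation}
\item[(ii)] If a ball contained in $E$ or in its complement touches $\pa E$ at $x$, then $x\in\pa^*E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along a minimizing sequence the perimeters and the integrals of $|x|$ are bounded. A subsequence therefore converges in $L^1(\R^{n+1})$, and the limit is a minimizer by lower semicontinuity.

Let $E$ be a minimizer and let $|G\Delta E|\le|E|/2$. The dilation $\theta G$ with volume $|E|$ has $|\theta-1|\le C|G\Delta E|$. Since $\bar d_F$ is Lipschitz, a change of variables gives
\[
\F_h(E,F)\le\F_h(\theta G,F)\le\F_h(G,F)+C|G\Delta E|\Big(P(G)+\int_G(1+|x|)\,dx\Big),
\]
where $C$ depends on $n$, $h$ and $F$. For $G=E\cap B_R$ with $R$ large we have $P(G)\le P(E)$, and hence $(R-R_F)|E\setminus B_R|\le C'|E\setminus B_R|$ with $C'$ independent of $R$. Thus $E$ is bounded. The same inequality shows that, in any bounded region, $P(E)\le P(G)+\Lambda|G\Delta E|$ for some $\Lambda$ whenever $G\Delta E$ lies in a small ball. (Only the case $P(G)\le P(E)$ needs to be checked.)

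For such $\Lambda$-minimizers the regularity theory \cite[Chapters 21 and 28]{Ma} states the following. The set $\pa^*E$ is a $C^{1,\alpha}$ hypersurface, relatively open in $\pa E=\operatorname{spt}|D\chi_E|$, and $\Ha^n(\pa E\setminus\pa^*E)=0$. At each point of $\pa E\setminus\pa^*E$ some blow-up of $E$ is a perimeter minimizing cone with a singular vertex.

Now differentiate $\F_h$ along the sets $(\mathrm{id}+sX)(E)$, dilated back to the volume $|E|$, for $X\in C^1_c(\R^{n+1};\R^{n+1})$. This gives the weak form of \eqref{EL} with the stated $\lambda$, and Schauder theory gives (i).

In (ii), the boundary of a blow-up cone $C_x$ at $x$ lies in a half-space $\{\la y,e\ra\ge0\}$. Testing its stationarity with $\phi(|y|)e$, for nonincreasing cut-off functions $\phi$, gives $\int_{\pa^*C_x}\phi'(|y|)\la y,e\ra/|y|\,d\Ha^n=0$. So $\pa C_x$ is a hyperplane, and $x\in\pa^*E$.
\end{proof}

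\begin{definition}\label{def:flat}
Let $E_0$ be as in Theorem~\ref{thm} and $h\in(0,1)$. Put $E_0^h=E_0$, and let $E_{k+1}^h$ be any minimizer of \eqref{min} with $F=E_k^h$. The family $E^h(t)=E^h_{\lfloor t/h\rfloor}$ is an \emph{approximative flat flow} starting from $E_0$.
\end{definition}

An open set satisfies the \emph{ball condition} with radius $r$ if each boundary point is touched by a ball of radius $r$ from inside and by one from outside. For bounded sets, having this property for some $r$ is the same as being $C^{1,1}$-regular.

A \emph{classical solution} $(\Omega_t)_{0\le t<T^*}$ starting from a $C^{1,1}$-regular set $E_0=\Omega_0$ is a family of bounded open sets with three properties:
\begin{itemize}
\item it is smooth and solves \eqref{flow} for $t>0$;
\item $\bar d_{\Omega_t}\to\bar d_{E_0}$ uniformly as $t\to0$;
\item for each $T<T^*$ the sets $\Omega_t$, $t\le T$, satisfy the ball condition with a common radius.
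\end{itemize}
Such a solution has $|\Omega_t|=|E_0|$.

\begin{remark}
The classical solution meant in \cite{Ju,JN} is that of Escher and Simonett \cite{ES}, and it has these properties. They write $\pa\Omega_t$ as the normal graph of a function $\rho(t)$ over a fixed smooth hypersurface. They prove that \eqref{flow} generates a local semiflow in the little H\"older space $h^{1+\beta}$, $0<\beta<1$, whose solutions are smooth for $t>0$. So only the ball condition near $t=0$ needs an argument.

Approximate $\rho(0)\in C^{1,1}$ in $h^{1+\beta}$ by smooth functions which are bounded in $C^2$. The corresponding smooth solutions converge to $\rho$ in $C^{1,\beta}$ on a fixed time interval. Their second fundamental forms satisfy $(\pa_t-\Delta)|B|^2\le2|B|^4+2|\bar H||B|^3$, see \cite{Hu}, and $|\bar H|\le\sqrt n\max|B|$. By the maximum principle $|B|$ stays uniformly bounded for a uniform time. Hence $\rho(t)$ is bounded in $C^{1,1}$ for small $t$, which gives the ball condition.
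\end{remark}

Finally, let $\Omega$ be smooth and bounded and satisfy the ball condition with radius $3r$. Then $u=\bar d_\Omega$ is smooth in $\{|u|<3r\}$, where
\begin{equation}\label{lap}
|\nabla u|=1,\qquad\Delta u=\sum_{i=1}^n\frac{\kappa_i\circ\pi}{1+u\,\kappa_i\circ\pi},\qquad|\kappa_i|\le\frac1{3r},
\end{equation}
and $\pi$ is the projection onto $\pa\Omega$; see \cite[Section 14.6]{GT}. For $|b|\le r$ the parallel set $\{u<b\}$ is smooth, and its signed distance is $u-b$ in all of $\R^{n+1}$. Indeed, $|u(x)-b|\le\dist(x,\{u=b\})$ since $u$ is $1$-Lipschitz, and equality is attained on the normal line through a point of $\pa\Omega$ nearest to $x$. We fix $\eta\in C_c^\infty((-2,2);[0,1])$ with $\eta=1$ on $[-1,1]$ and put
\[
\xi_\Omega=\eta(u/r)\nabla u .
\]
Then $|\xi_\Omega|\le1$, $|\Div\xi_\Omega|\le C(n,r)$, and $\xi_\Omega$ is the outer normal of $\{u<b\}$ for every $|b|\le r$.

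\section{Tube and barrier estimates}\label{sec:core}

This section contains the two estimates on which the proof rests. Both concern a single step of the scheme, so $h$ and $F$ are fixed and $E$ is a minimizer of \eqref{min}.

\begin{proposition}\label{prop:tube}
There is a sign $\sigma\in\{1,-1\}$ such that for every $l>0$
\[
|\{0<\sigma\bar d_E<l\}|\le l\,e^{2l^2/h}P(E)+\frac1lD(E,F).
\]
\end{proposition}

\begin{proof}
Choose $\sigma$ with $\sigma\lambda\le0$, where $\lambda$ is the multiplier in \eqref{EL}. The points $z$ of the tube with $\sigma\bar d_F(z)\le-l$ belong to $E\Delta F$, so they have measure at most $D(E,F)/l$.

Let $z$ be any other point of the tube, let $x\in\pa E$ be nearest to $z$, and put $s=|z-x|<l$. The ball $B_s(z)$ touches $\pa E$ at $x$. By Proposition~\ref{prop:reg} we have $x\in\pa^*E$, and so
\[
z=x+\sigma s\,\nu_E(x),\qquad1+\sigma s\,\kappa_i(x)\ge0\quad\text{for all }i.
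\]
Moreover $\sigma\bar d_F(x)\ge\sigma\bar d_F(z)-s>-2l$, so \eqref{EL} and the choice of $\sigma$ give
\[
\sigma H_E(x)=\sigma\lambda-\frac{\sigma\bar d_F(x)}h\le\frac{2l}h.
\]
The Jacobian of the map $(x,s)\mapsto x+\sigma s\,\nu_E(x)$ at this point of $\pa^*E\times(0,l)$ is therefore
\[
\prod_{i=1}^n(1+\sigma s\,\kappa_i(x))\le e^{\sigma sH_E(x)}\le e^{2l^2/h}.
\]
By the area formula, these points $z$ have measure at most $l\,e^{2l^2/h}P(E)$.
\end{proof}

The second estimate uses neither the Euler--Lagrange equation nor the smoothness of $\pa^*E$.

\begin{proposition}\label{prop:barrier}
Let $\Omega$ be a smooth bounded open set with $|\Omega|=|F|$ which satisfies the ball condition with radius $3r$. Put $u=\bar d_\Omega$ and $g=\bar d_F+h\Div\xi_\Omega$. Assume that $0<w\le r$ and that
\begin{equation}\label{sep}
g(x)>g(y)\qquad\text{whenever}\quad u(y)\le0\le u(x)\quad\text{and}\quad u(x)-u(y)\ge w.
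\end{equation}
Then $\osc(\bar d_E-u)\le w$.
\end{proposition}

\begin{proof}
For $b\in[0,w]$ define
\[
A^+=\{u<b\},\qquad A^-=\{u<b-w\},\qquad G=(E\cap A^+)\cup A^-.
\]
The volume of $G$ is continuous in $b$. We have $G\subset\Omega$ for $b=0$ and $G\supset\Omega$ for $b=w$. Hence we can fix $b$ such that $|G|=|\Omega|=|E|$.

For bounded sets $S$ of finite perimeter let
\[
Q(S)=P(S)-\int_S\Div\xi_\Omega\,dx.
\]
By the divergence theorem $Q\ge0$ and $Q(A^\pm)=0$. Like the perimeter, $Q$ satisfies $Q(S\cap S')+Q(S\cup S')\le Q(S)+Q(S')$. Applying this twice gives
\[
Q(G)\le Q(E\cap A^+)\le Q(E).
\]
Since $h\F_h(S,F)=hQ(S)+\int_Sg\,dx$, the minimality of $E$ now yields $\int_Eg\,dx\le\int_Gg\,dx$, that is,
\[
\int_{E\setminus A^+}g\,dx\le\int_{A^-\setminus E}g\,dx.
\]
The two domains have the same measure because $|G|=|E|$. By \eqref{sep}, every value of $g$ on the first exceeds every value on the second. So both are null sets, and our choice of representative gives $A^-\subset E\subset A^+$. Passing to signed distances, we obtain $u-b\le\bar d_E\le u-b+w$.
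\end{proof}

\section{Existence and consistency of the flat flow}

We now iterate the two estimates along an approximative flat flow. We abbreviate $E_k=E_k^h$, $P_0=P(E_0)$ and $D_k=D(E_k,E_{k-1})$. By \eqref{diss},
\begin{equation}\label{sum}
P(E_k)\le P_0\qquad\text{and}\qquad\sum_{k\ge1}D_k\le hP_0.
\end{equation}

\begin{lemma}\label{lem:holder}
The quantity $\varepsilon(h)=|E_1^h\Delta E_0|$ tends to zero with $h$, and for all $0\le i<j$
\[
\sum_{k=i}^{j-1}|E_{k+1}\Delta E_k|\le10P_0\sqrt{(j-i)h}+\varepsilon(h).
\]
\end{lemma}

\begin{proof}
Since $|E_1|=|E_0|$ and $\bar d_{E_0}<0$ in $E_0$, we have
\[
\varepsilon(h)=2|E_0\setminus E_1|\le2|\{-\sqrt h<\bar d_{E_0}<0\}|+\frac{2D_1}{\sqrt h},
\]
which tends to zero by \eqref{sum}. It remains to bound the sum by $10P_0\sqrt{(j-i)h}$ when $i\ge1$.

Let $k\ge1$ and let $\sigma$ be the sign which Proposition~\ref{prop:tube} gives for $E_k$. As $|E_{k+1}|=|E_k|$ and $|\pa E_k|=0$, exactly half of the measure of $E_{k+1}\Delta E_k$ lies in $\{\sigma\bar d_{E_k}>0\}$. The part of this half where $\sigma\bar d_{E_k}\ge l$ has measure at most $D_{k+1}/l$, and the rest lies in the tube. Thus
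\[
\frac12|E_{k+1}\Delta E_k|\le l\,e^{2l^2/h}P_0+\frac{D_k+D_{k+1}}l.
\]
Put $m=j-i$ and $l=\sqrt{h/(2m)}$. By \eqref{sum} the sum is at most
\[
2e\,mlP_0+\frac{4hP_0}l=\sqrt2\,(e+4)P_0\sqrt{mh}\le10P_0\sqrt{mh}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bounded}
There is $h_0>0$, and for every $T>0$ a radius $R(T)$, such that $E^h(t)\subset B_{R(T)}$ for all $t\le T$ and $h\le h_0$.
\end{lemma}

\begin{proof}
Let $F=E_k$ and $E=E_{k+1}$, and suppose that $R_E>R_F$. A point $x\in\pa E$ with $|x|=R_E$ lies in $\pa^*E$ by Proposition~\ref{prop:reg}, and $H_E(x)\ge0$. Hence \eqref{EL} gives
\[
R_E-R_F\le\bar d_F(x)\le h\lambda.
\]
The locally Lipschitz field $\bar d_F(x)\,x$ vanishes on $\pa F$. By the divergence theorem on $E$ and on $F$,
\[
\int_{\pa^*E}\bar d_F\la x,\nu_E\ra\,d\Ha^n=\int(\chi_E-\chi_F)\Div(\bar d_F\,x)\,dx\le(n+1)D(E,F)+R_E|E\Delta F|.
\]
With \eqref{EL} and \eqref{diss} this gives $|E_0|\,h\lambda\le hP_0+R_E|E\Delta F|$. Therefore
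\[
(1-a_k)(1+R_{E_{k+1}})\le1+R_{E_k},\qquad a_k:=\frac{hP_0+|E_{k+1}\Delta E_k|}{|E_0|},
\]
and this is trivially true also when $R_E\le R_F$. By Lemma~\ref{lem:holder}, for small $h$ all $a_k$ are at most $1/2$, and $\sum_{k<j}a_k\le C(1+T)$ when $jh\le T$, with $C$ depending only on $E_0$. Since $(1-a_k)^{-1}\le e^{2a_k}$, we conclude that $1+R_{E_j}\le(1+R_{E_0})e^{2C(1+T)}$.
\end{proof}

The last lemma compares the scheme with a smooth solution, which need not start from $E_0$.

\begin{lemma}\label{lem:error}
Let $(\Omega_t)_{t\in[0,T]}$ be a solution of \eqref{flow} which is smooth on the closed interval, satisfies the ball condition with radius $3r$ and has $|\Omega_t|=|E_0|$. There are constants $K$, depending only on $n$ and $r$, and $L$, depending on the solution, with the following property. If $Kh\le\min\{r,1/2\}$ and
\[
\delta:=e^{2KT}\big(\osc(\bar d_{E_0}-\bar d_{\Omega_0})+2LTh\big)<r,
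\]
then $\|\bar d_{E^h(t)}-\bar d_{\Omega_t}\|_{L^\infty(\R^{n+1})}\le\delta+Kh$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Put $u_t=\bar d_{\Omega_t}$ and let $\pi_t$ be the projection onto $\pa\Omega_t$. By \eqref{lap} the curvatures and the velocity are bounded in terms of $n$ and $r$. So, for $K$ large enough,
\begin{equation}\label{lip}
|u_t-u_s|\le K|t-s|\qquad\text{in }\R^{n+1}.
\end{equation}
We claim that for $h\le t\le T$ and suitable $K$ and $L$,
\begin{equation}\label{trunc}
\big|u_{t-h}+h\Div\xi_{\Omega_t}-u_t-h\bar H_{\Omega_t}\big|\le Kh|u_t|+Lh^2\qquad\text{in }\R^{n+1}.
\end{equation}
Where $|u_t|>r$, this holds because the left-hand side is at most $C(n,r)h$. Where $|u_t|\le r$, we have $|u_s|\le2r$ for $s\in[t-h,t]$. In that region $u$ is smooth in space and time, with $\pa_tu_t=-V_t\circ\pi_t=H_{\Omega_t}\circ\pi_t-\bar H_{\Omega_t}$. Taylor's formula and \eqref{lap} then give
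\[
|u_{t-h}-u_t+hH_{\Omega_t}\circ\pi_t-h\bar H_{\Omega_t}|\le Lh^2,\qquad|\Div\xi_{\Omega_t}-H_{\Omega_t}\circ\pi_t|\le K|u_t|,
\]
and \eqref{trunc} follows.

Let $w_k=\osc(\bar d_{E_k}-u_{kh})$. We apply Proposition~\ref{prop:barrier} with $F=E_k$ and $\Omega=\Omega_t$, where $t=(k+1)h\le T$, and we write
\[
g=(\bar d_{E_k}-u_{t-h})+(u_{t-h}+h\Div\xi_{\Omega_t}).
\]
If $u_t(y)\le0\le u_t(x)$, then \eqref{trunc} yields
\[
g(x)-g(y)\ge-w_k+(1-Kh)\big(u_t(x)-u_t(y)\big)-2Lh^2,
\]
since the constant $h\bar H_{\Omega_t}$ cancels. So \eqref{sep} holds for every $w>(w_k+2Lh^2)/(1-Kh)$. As $(1-Kh)^{-1}\le e^{2Kh}$, Proposition~\ref{prop:barrier} gives
\[
w_{k+1}\le e^{2Kh}(w_k+2Lh^2),
\]
provided the right-hand side is less than $r$. Because $\delta<r$, induction shows that $w_k\le e^{2Kkh}(w_0+2Lkh^2)\le\delta$ whenever $kh\le T$.

Finally, $\bar d_{E_k}-u_{kh}$ cannot have a positive infimum or a negative supremum, for then $E_k$ would have smaller or larger volume than $\Omega_{kh}$. Hence $\|\bar d_{E_k}-u_{kh}\|_{L^\infty}\le w_k\le\delta$, and \eqref{lip} covers the intermediate times.
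\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm}}]
By \eqref{sum}, Lemma~\ref{lem:bounded} and compactness in $BV$, a diagonal argument gives a subsequence $h_j$ for which $E^{h_j}(t)$ converges in $L^1(\R^{n+1})$ at all rational $t\ge0$. By Lemma~\ref{lem:holder},
\[
|E^h(t)\Delta E^h(s)|\le10P_0\sqrt{s-t+h}+\varepsilon(h)\qquad\text{for }0\le t<s.
\]
So $E^{h_j}(t)$ converges in $L^1$ to a set $E(t)$ for every $t\ge0$, and the limits satisfy the H\"older estimate. They have volume $|E_0|$, they are bounded by Lemma~\ref{lem:bounded}, and $P(E(t))\le P_0$ by lower semicontinuity.

Now let $E_0$ be $C^{1,1}$-regular and let $(\Omega_t)_{0\le t<T^*}$ be the classical solution. Fix $T<T'<T^*$, and choose $r$ such that the ball condition with radius $3r$ holds on $[0,T']$. By \eqref{lip} and continuity at time zero, $|\bar d_{\Omega_t}-\bar d_{\Omega_s}|\le K|t-s|$ for $t,s\in[0,T']$, where $K=K(n,r)$.

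For small $\tau>0$ the shifted solution $(\Omega_{t+\tau})_{t\in[0,T]}$ is smooth on the closed interval, and $\osc(\bar d_{E_0}-\bar d_{\Omega_\tau})\le2K\tau$. In Lemma~\ref{lem:error} the constant $L$ depends on $\tau$, but $K$ does not. Hence, if $2K\tau e^{2KT}<r$,
\[
\limsup_{h\to0}\ \sup_{0\le t\le T}\|\bar d_{E^h(t)}-\bar d_{\Omega_t}\|_{L^\infty(\R^{n+1})}\le2K\tau e^{2KT}+K\tau.
\]
Letting $\tau\to0$ proves the uniform convergence of the signed distances. Since $|\pa\Omega_t|=0$, it follows that $|E^h(t)\Delta\Omega_t|\to0$ for every $t<T^*$, without passing to a subsequence. Every flat flow therefore coincides with the classical solution on $[0,T^*)$.
\end{proof}

\end{document}
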